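\documentclass{amsart}

\usepackage{amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ord}{\operatorname{ord}}
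\newcommand{\Nm}{\operatorname{N}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Shafarevich-Tate groups of non-square order]
      {Shafarevich-Tate Groups of Non-Square Order on Modular Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine the odd primes that can divide the order of a finite
  Shafarevich-Tate group to an odd power, for modular abelian surfaces
  over~$\Q$ with complex multiplication. There are fourteen of them:
  $3$, $5$, $7$, $11$, $13$, $19$, $23$, $29$, $31$, $37$, $43$, $47$, $67$
  and~$163$. The prime~$17$ occurs for surfaces without complex multiplication.
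  For almost all primes~$p$, the same construction gives abelian varieties
  over~$\Q$ of dimension $O(\sqrt{p}\,\log^2 p)$ whose Shafarevich-Tate group
  is finite of order $p$ times a square.
\end{abstract}

\maketitle


\section{Introduction}

Let $A/\Q$ be an abelian variety, and suppose that its
\emph{Shafarevich-Tate group} $\Sha(\Q, A)$ is finite. If $A$ is an elliptic
curve, then the order of this group is a square, by a theorem of
Cassels~\cite{Cassels4} that is valid over any number field. In general,
Tate~\cite{Tate} constructed a perfect pairing between $\Sha(\Q, A)$ and the
corresponding group of the dual variety~$A^\vee$, and Flach~\cite{Flach}
showed that every polarization turns it into an antisymmetric pairing
on~$\Sha(\Q, A)$. An odd prime can therefore divide $\#\Sha(\Q, A)$ to an odd
power only if it divides the degree of every polarization of~$A$. Let us say
that a prime~$p$ \emph{occurs} for~$A$ if $\Sha(\Q, A)$ is finite and
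$\ord_p \#\Sha(\Q, A)$ is odd.

Poonen and Stoll~\cite{PoonenStoll} discovered that $2$ occurs for some
Jacobians of curves of genus~2. Stein~\cite{Stein} found the first odd primes.
For every odd $p < 25000$ other than~$37$ he exhibited a twist of~$E^{p-1}$,
with $E$ an elliptic curve of conductor~37, whose Shafarevich-Tate group has
order $p$ times a square. He conjectured that every squarefree positive
integer is the squarefree part of some $\#\Sha(\Q, A)$, and this was proved by
Konstantinou~\cite{Konstantinou}. As far as we know, the dimension grows at
least linearly with~$p$ in all earlier constructions that give provably
finite groups.

Much less is known when the dimension is fixed. Keil~\cite{Keil} took up the
question of which squarefree parts are possible for abelian surfaces over~$\Q$.
Using quotients of products of two elliptic curves, he realized the
primes $2$, $3$, $5$, $7$ and~$13$. Keil and Kloosterman~\cite{KeilKl} studied
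how often $5$ occurs in one such family. We are not aware of any other prime
that has been shown to occur in dimension two.

There is related work on elements of given order. Bhargava, Klagsbrun,
Lemke Oliver and Shnidman~\cite{BKLS} produce them in quadratic twist families
by following the local factors of an isogeny under twisting. Flynn and
Shnidman~\cite{FlynnShnidman} obtain arbitrarily large $p$-torsion for every~$p$
on absolutely simple varieties of growing dimension. Frengley and
Laird~\cite{FrengleyLaird} use visibility to find geometrically simple modular
surfaces with nontrivial $11$- or $13$-torsion in~$\Sha$.

Here we answer the question of which odd primes occur for the class of
modular abelian surfaces with complex multiplication. By Theorem~\ref{main},
they are exactly
\[ 3,\ 5,\ 7,\ 11,\ 13,\ 19,\ 23,\ 29,\ 31,\ 37,\ 43,\ 47,\ 67,\ 163 \,. \]
Four of these, namely $23$, $29$, $31$ and~$47$, are not degrees of isogenies
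between elliptic curves over~$\Q$. Corollary~\ref{exact} adds the prime~$17$,
for surfaces without complex multiplication, and shows in six cases that the
squarefree part can be the prime itself. So every prime below~$50$, with the
possible exception of~$41$, occurs for an abelian surface over~$\Q$.
We do not determine the set of primes that occur for arbitrary abelian
surfaces over~$\Q$, and it remains open whether this set is finite.

Like Keil, we compare two isogenous varieties by the formula of Cassels and
Tate, and like Stein, we obtain finiteness from Kato's theorem. The additional
observation, explained in Section~\ref{Idea}, is that for a newform with
nontrivial character one can change the parity in that formula at the real
place without forcing the central $L$-value to vanish. The isogenies come
from primes that ramify in the field of complex multiplication, as in
Gross's work~\cite{Gross} on the fields $\Q(\sqrt{-p})$.

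The construction works for all odd primes if the dimension is allowed to grow.
In Theorem~\ref{dimension} we obtain finite Shafarevich-Tate groups of order
$p$ times a square in dimension $O(2^v \sqrt{p}\,\log p)$, where $2^v$ is the
largest power of~$2$ dividing $p-1$.


\section{Generalities} \label{gen}

Throughout, $p$ is an odd prime. Isogenies and polarizations are defined
over~$\Q$ unless we say otherwise. We regard $\Qbar$ as a subfield of the
complex numbers and fix a prime~$\fP$ of~$\Qbar$ above~$p$, with residue
field~$\Fbar_p$. We write $G_F$ for the absolute Galois group of a number
field~$F$ and $\omega : G_\Q \to \F_p^\times$ for the cyclotomic character.
Characters of~$G_\Q$ of finite order are identified with Dirichlet characters.
For a squarefree integer~$d$, a subscript~$d$ denotes the twist by the
character~$\chi_d$ of~$\Q(\sqrt{d})$.

All newforms have weight~2. Let $f = \sum_n a_n q^n$ be a newform of level~$N$
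and character~$\eps$, let $M_f$ be the field generated by its coefficients,
and let $A_f$ be the associated quotient of~$J_1(N)$. Then
$\dim A_f = [M_f : \Q]$ and $\End_\Q(A_f) \otimes \Q = M_f$,
see~\cite{Ribet80}. The field~$M_f$ is totally real if $\eps = 1$, and it is a
CM~field otherwise. (By \cite[\S\S\,3,~4]{Ribet77}, a form with real coefficients
and $\eps \neq 1$ would have complex multiplication by~$\eps$. This is
impossible because $\eps$ is even.)

The space $V_p A_f$ is free of rank~2 over $M_f \otimes \Q_p$, and the
Frobenius at a prime $\ell \nmid pN$ has characteristic polynomial
$X^2 - a_\ell X + \eps(\ell)\ell$ on it. We write $\bar\rho_f$ for the
semisimple two-dimensional representation of~$G_\Q$ over~$\Fbar_p$ that has
the reductions modulo~$\fP$ of these as its characteristic polynomials.
The composition factors of $A_f[p] \otimes \Fbar_p$ are those of
the~$\bar\rho_g$, where $g$ runs through the Galois conjugates of~$f$.
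They are the same for all varieties isogenous to~$A_f$.

\begin{Definition}
  A \emph{modular surface} is an abelian surface over~$\Q$ that is isogenous
  either to~$A_f$ with $M_f$ quadratic, or to $A_f \times A_g$ with
  $M_f = M_g = \Q$. It \emph{has complex multiplication} if the newforms
  involved are attached to Hecke characters of imaginary quadratic fields.
\end{Definition}

We will use two deep results. The first is due to
Kato~\cite[Cor.~14.3]{Kato}. We combine it with Shimura's
theorem~\cite{Shimura} that the non-vanishing of~$L(f,1)$ passes to the
conjugates of~$f$, and with the fact that finiteness of~$\Sha$ is preserved
by isogenies \cite[Lemma~I.7.1]{Milne}.

\begin{Theorem} \label{Kato}
  If $L(f,1) \neq 0$, then $A(\Q)$ and $\Sha(\Q, A)$ are finite for every~$A$
  isogenous to~$A_f$.
\end{Theorem}

The second is the theorem of Friedberg and Hoffstein~\cite[Theorem~A]{FH} on
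cuspidal representations that are not self-contragredient. For newforms it
says the following.

\begin{Theorem} \label{FH}
  Let $f$ be a newform whose coefficients are not all real, let $S$ be a
  finite set of places of~$\Q$, and let $d_0 \in \Q^\times$. There are
  infinitely many squarefree integers~$d$ such that $d/d_0$ is a square at all
  places in~$S$ and $L(f \otimes \chi_d, 1) \neq 0$.
\end{Theorem}

For an isogeny $\phi : A \to A'$ and a field $k \supset \Q$, let $\phi(k)$ be
the induced map on $k$-rational points. When $k$ is $\Q$ or one of its
completions, we put
\[ c(\phi, k) = \frac{\#\coker \phi(k)}{\#\ker \phi(k)} \,,
   \qquad\text{and we set}\qquad
   c(\phi) = c(\phi, \R) \prod_\ell c(\phi, \Q_\ell) \,.
\]
If $\Sha(\Q, A)$ is finite, then the formula of Cassels~\cite{Cassels8} and Tate
(see the proof of \cite[Theorem~I.7.3]{Milne}) states that
\begin{equation} \label{CT}
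  \frac{\#\Sha(\Q, A)}{\#\Sha(\Q, A')}
    = \frac{c(\phi^\vee, \Q)}{c(\phi, \Q)} \, c(\phi) \,.
\end{equation}


\section{The basic idea} \label{Idea}

Let $\phi : A \to A'$ be an isogeny of degree~$p$ with kernel~$W$, and let $N$
be a positive integer divisible by all primes of bad reduction of~$A$.

\begin{Definition}
  A squarefree integer $d \neq 1$ is \emph{admissible} if it is a square
  in~$\Q_\ell$ for every prime $\ell \mid 2pN$.
\end{Definition}

There are admissible integers of both signs. An admissible integer is prime
to~$2pN$, and it has a prime factor, since $-1$ is not a square in~$\Q_2$.

\begin{Lemma} \label{local}
  There is a sign such that $c(\phi_d)$ is an odd power of~$p$ for all
  admissible~$d$ of this sign.
\end{Lemma}

\begin{proof}
  All local kernels and cokernels are killed by~$p$, so each local factor is a
  power of~$p$. Over a completion~$k$, the kernel is $H^0(k, W_d)$ and the
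  cokernel embeds into $H^1(k, W_d)$. We go through the places.

  If $\ell \mid 2pN$, then $\phi_d$ and~$\phi$ are isomorphic over~$\Q_\ell$,
  so $c(\phi_d, \Q_\ell)$ does not depend on~$d$.

  If $\ell \nmid 2pNd$, then $A_d$ has good reduction at $\ell \neq p$. The
  cokernel is the unramified subgroup of $H^1(\Q_\ell, W_d)$, which has the same
  order as $H^0(\Q_\ell, W_d)$. Hence $c(\phi_d, \Q_\ell) = 1$.

  If $\ell \mid d$, then $W$ is unramified at~$\ell$ and $\chi_d$ is ramified.
  So an element of the inertia group acts as~$-1$ on~$W_d$ and on its Cartier
  dual. Both have trivial~$H^0$. By local duality and the Euler characteristic
  formula, $H^1(\Q_\ell, W_d) = 0$, and again $c(\phi_d, \Q_\ell) = 1$.

  Finally, $H^1(\R, W_d) = 0$ because $p$ is odd. Complex conjugation acts on
  the group~$W_d$ of order~$p$ as~$+1$ for one sign of~$d$ and as~$-1$ for the
  other. Accordingly, $c(\phi_d, \R)$ is $1/p$ or~$1$.

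  Thus $c(\phi_d)$ depends only on the sign of~$d$, and its two values differ
  by a factor~$p$.
\end{proof}

\begin{Lemma} \label{twist}
  Assume that $A$ is isogenous to~$A_f$, where $f$ has nontrivial character.
  Then there are infinitely many admissible~$d$ such that $\Sha(\Q, A_d)$ and
  $\Sha(\Q, A'_d)$ are finite and the quotient of their orders is an odd power
  of~$p$.
\end{Lemma}

\begin{proof}
  The coefficients of~$f$ are not all real. By Theorem~\ref{FH}, there are
  infinitely many admissible~$d$ of the sign given by Lemma~\ref{local} with
  $L(f \otimes \chi_d, 1) \neq 0$. For these~$d$, Theorem~\ref{Kato} shows that
  $B(\Q)$ and $\Sha(\Q, B)$ are finite for every $B$ isogenous to~$A_d$.

  An element of the inertia group at a prime dividing~$d$ acts as~$-1$ on
  $V_p B$, and therefore on~$B[p]$. So $B(\Q)$ has order prime to~$p$. This
  applies to $A_d$, $A'_d$ and their duals. The kernels and cokernels of
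  $\phi_d(\Q)$ and~$\phi_d^\vee(\Q)$ are killed by~$p$, hence they are trivial.
  Now \eqref{CT} reads
  \[ \frac{\#\Sha(\Q, A_d)}{\#\Sha(\Q, A'_d)} = c(\phi_d) \,. \qedhere \]
\end{proof}

Since $A_d$ and~$A'_d$ have bad reduction at the primes dividing~$d$, we obtain
infinitely many isogeny classes in this way.

\begin{Corollary} \label{criterion}
  Let $f$ be a newform with nontrivial character, and assume that $\bar\rho_f$
  contains a character with values in~$\F_p^\times$. Then some variety~$A$
  isogenous to~$A_f$ admits an isogeny of degree~$p$, and $p$ occurs for
  infinitely many varieties that are isogenous to quadratic twists of~$A_f$.
\end{Corollary}

\begin{proof}
  After extension of scalars to~$\Fbar_p$, a simple $\F_p[G_\Q]$-module becomes
  the sum of one Frobenius orbit of simple modules. So $A_f[p]$ has a
  composition factor $W_2/W_1$ of order~$p$, and we take $A = A_f/W_1$ and
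  $A' = A_f/W_2$. For each $d$ as in Lemma~\ref{twist}, the prime~$p$ occurs for
  one of $A_d$ and~$A'_d$.
\end{proof}

\begin{Remark}
  For a form with trivial character, changing the sign of an admissible~$d$
  also changes the sign in the functional equation, and the argument breaks
  down. This has to be so, since no prime occurs for an elliptic curve.
\end{Remark}


\section{Hecke characters} \label{Hecke}

Let $K$ be an imaginary quadratic field of discriminant~$D$, class number~$h$
and quadratic character~$\chi_K$. By a Hecke character of~$K$ modulo~$\fm$ we
mean a homomorphism~$\psi$ from the group of fractional ideals prime to~$\fm$
to~$\Qbar^\times$ such that
\[ \psi\bigl((\alpha)\bigr) = \eta(\alpha)\,\alpha \]
for a character~$\eta$ of $(\CO_K/\fm)^\times$. Note that $\psi(\fa)$ generates
the extension of~$\fa$ to~$K(\psi(\fa))$. When $\eta$ is primitive,
\[ f_\psi = \sum_{\fa} \psi(\fa)\, q^{\Nm\fa} \,, \]
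summed over the integral ideals prime to~$\fm$, is a newform of level
$|D| \Nm\fm$ and character $\chi_K \cdot \eta|_\Z$; see \cite[\S\,3]{Ribet77}.

We write $p - 1 = 2^v m$ with $m$ odd, and we set $a = (m+1)/2$.
Suppose that $D < -4$ and $p \mid D$, and let $\fp$ be the prime of~$K$ above~$p$.
Then $\CO_K/\fp = \F_p$, and $\bar\alpha \equiv \alpha \bmod \fp$ for all
$\alpha \in \CO_K$. Let $X$ be the set of Hecke characters modulo~$\fp$ for which
$\eta$ has exact order~$2^v$. There are $2^{v-1}$ characters~$\eta$
of~$\F_p^\times$ of this order. Each satisfies $\eta(-1) = -1$, and so belongs to
exactly~$h$ Hecke characters. Therefore $\#X = 2^{v-1} h$.

\begin{Lemma} \label{construct}
  In this situation, the following holds.
  \begin{enumerate}
    \item For $\psi \in X$ and $f = f_\psi$, we have $[M_f : \Q] \le 2^{v-1} h$.
          The character of~$f$ is nontrivial if $D \neq -p$.
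    \item If $p \equiv 5 \bmod 8$, $D$ is even and $h = 2$, then
          $[M_f : \Q] \le 2$.
    \item There is $\psi \in X$ with $\psi(\fa) \equiv (\Nm\fa)^a \bmod \fP$ for
          all $\fa$ prime to~$\fp$. For $f = f_\psi$, we then have
          $\bar\rho_f = \omega^a \oplus \omega^a \chi_K$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (1) For $\sigma \in G_\Q$, put
  $\psi_\sigma(\fa) = \sigma\bigl(\psi(\sigma^{-1}\fa)\bigr)$. Then
  $\sigma(f_\psi) = f_{\psi_\sigma}$. Since
  $\sigma^{-1}\alpha \equiv \alpha \bmod \fp$, we have
  $\psi_\sigma((\alpha)) = \sigma(\eta(\alpha))\,\alpha$, and so
  $\psi_\sigma \in X$. Hence $f$ has at most $\#X$ conjugates. The characters
  $\chi_K$ and~$\eta$ have conductors $|D|$ and~$p$, which gives the second claim.

  (2) Here $v = 2$ and $(2) = \fq^2$. The ideal~$\fq$ is not principal, because
  $|D| > 8$. As $2$ is not a square modulo~$p$, we have $\eta(2) = \pm i$, and
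  this value determines~$\eta$. From $\psi(\fq)^2 = 2\eta(2)$ we get
  $\psi(\fq) = \pm 1 \pm i$. The two elements of~$X$ with a given~$\eta$ take
  opposite values at~$\fq$. So $\psi \in X$ is determined by~$\psi(\fq)$.
  But $\psi_\sigma(\fq) = \sigma(\psi(\fq))$ takes only two values as $\sigma$
  varies.

  (3) The character $x \mapsto x^m$ of~$\F_p^\times$ has order~$2^v$. Let $\eta$
  be its lift to a character of the same order with values in~$\Qbar^\times$,
  and choose $\psi \in X$ belonging to~$\eta$. Then
  \[ \psi\bigl((\alpha)\bigr) \equiv \alpha^{m+1} \equiv (\Nm\alpha)^a \bmod \fP \,. \]
  So $\fa \mapsto \psi(\fa)(\Nm\fa)^{-a} \bmod \fP$ is a character of the class
  group with values in~$\Fbar_p^\times$. We lift it to~$\Qbar^\times$ and divide
  $\psi$ by the lift. This gives the congruence. For primes $\ell \nmid D$,
  it follows that
  \[ a_\ell \equiv \ell^a \bigl(1 + \chi_K(\ell)\bigr)
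     \quad\text{and}\quad
     \eps(\ell)\,\ell \equiv \chi_K(\ell)\,\ell^{2a} \bmod \fP \,.
  \]
  These determine~$\bar\rho_f$, by the theorems of Chebotarev and Brauer-Nesbitt.
\end{proof}

The next lemma shows that in dimension at most two, no other large primes
can lead to reducible representations. The bound on the class number in its
proof is related to the restrictions found by Fit\'e and Guitart~\cite{FG} for
surfaces that are geometrically isogenous to the square of a CM~curve.

\begin{Lemma} \label{converse}
  Let $f = f_\psi$ be a newform attached to any Hecke character of any imaginary
  quadratic field~$K$. Assume that $[M_f : \Q] \le 2$, that $p > 13$ and that
  $\bar\rho_f$ is reducible. Then
  \[ p \in \{19, 23, 29, 31, 37, 43, 47, 67, 163\} \,. \]
\end{Lemma}

\begin{proof}
  Let $L$ be the field generated over~$K$ by the values of~$\psi$. For almost
  all split primes $\ell = \fl \bar\fl$, the form~$f$ determines the set
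  $\{\psi(\fl), \psi(\bar\fl)\}$, and $\psi(\fl)$ is the element that
  generates~$\fl$. So distinct conjugates of~$\psi$ over~$K$ give distinct
  conjugates of~$f$, and $[L : K] \le 2$. Let $\mu$ be the group of roots of
  unity in~$L$ and $w = \#\mu$. Then $w \le 12$, and $\eta$ takes its values
  in~$\mu$.

  The reduction of~$\psi$ modulo~$\fP$ is a ray class character, hence a
  character of~$G_K$, and it is contained in the restriction of~$\bar\rho_f$
  to~$G_K$. As $\bar\rho_f$ is a sum of two characters, there is a Dirichlet
  character~$\theta$ with values in~$\Fbar_p^\times$ such that
  \begin{equation} \label{cong}
    \eta(\alpha)\,\alpha \equiv \theta(\Nm\alpha) \bmod \fP
  \end{equation}
  for all $\alpha \in \CO_K$ prime to some fixed integer. Comparing $\alpha$
  with~$\bar\alpha$, we find $(\alpha/\bar\alpha)^w \equiv 1 \bmod \fP$.
  If $p$ were unramified in~$K$, then $\alpha/\bar\alpha \bmod \fP$ would run
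  through a cyclic group of order $p \pm 1 > 12$. Therefore $p \mid D$.
  In particular, the only roots of unity in~$K$ are~$\pm 1$, and $L$ is not a
  cyclotomic field of degree~4, since these are unramified at~$p$. So
  $w \in \{2, 4, 6\}$.

  Next we show that $h \le 2$. If $L = K$, then every ideal~$\fa$ prime to~$\fm$
  has the generator~$\psi(\fa)$, and $h = 1$. Otherwise, let $\sigma$ be the
  nontrivial automorphism of~$L/K$; it acts on~$\mu$ by inversion. We have
  $\psi(\fa)^h \in K^\times \mu$, so $\psi(\fa)/\sigma(\psi(\fa))$ lies in~$\mu$.
  For $\fa = (\alpha)$, this quotient is~$\eta(\alpha)^2$. We obtain a
  homomorphism
  \[ \kappa : \Cl(K) \longrightarrow \mu/\mu^2 \,, \qquad
     \fa \longmapsto \psi(\fa)/\sigma(\psi(\fa)) \,.
  \]
  If the quotient equals~$\zeta^2$ with $\zeta \in \mu$, then $\psi(\fa)/\zeta$
  lies in~$K$ and generates~$\fa$. So $\kappa$ is injective, and $h \le 2$.

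  By the solution of the class number one and two problems
  (see \cite{Stark1,Stark2}), the discriminants with $h \le 2$ that have a
  prime factor greater than~$13$ are
  \[ -19,\ -43,\ -67,\ -163 \]
  and
  \[ -51,\ -115,\ -123,\ -148,\ -187,\ -232,\ -235,\ -267,\ -403,\ -427 \,. \]
  It remains to exclude $p = 17$, $41$, $61$ and~$89$.

  The $p$-component of~$\theta$ has the form $x \mapsto x^b \bmod p$. Take
  $\alpha$ to be a primitive root modulo~$\fp$ that is sufficiently close to~$1$
  at the finitely many other primes involved in~\eqref{cong}. Then
  $\eta(\alpha) \equiv \alpha^{2b-1}$, and the right hand side has order divisible
  by~$2^v$. Hence $2^v \mid w$. This rules out $17$, $41$ and~$89$, which are
  congruent to~$1$ modulo~$8$.

  If $p = 61$, then $D = -427$, $w = 4$ and $L = K(i)$. Since $h = 2$, the map
  $\kappa$ is surjective, and there is~$\fa$ with
  $\psi(\fa)/\sigma(\psi(\fa)) = \pm i = (1 \pm i)/\sigma(1 \pm i)$. Then
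  $\psi(\fa) = (1 \pm i)\beta$ with $\beta \in K$, and so
  $(\beta^{-1}\fa)^2 = (2)$. This is a contradiction, because $2$ is unramified
  in~$K$.
\end{proof}


\section{Polarizations}

We now show that a prime $p > 3$ can occur for a modular surface only in the
reducible case. Complex multiplication plays no role here.

\begin{Lemma} \label{polar}
  Let $A$ be a modular surface and let $p > 3$. Assume that
  $A[p] \otimes \Fbar_p$ has no composition factor of dimension one. Then $A$
  has a polarization of degree prime to~$p$. In particular, $p$ does not occur
  for~$A$.
\end{Lemma}

\begin{proof}
  If $A$ is isogenous to~$A_f$, let $M = M_f$ and let $\lambda$ be any
  polarization. If $A$ is isogenous to a product of elliptic curves, let
  $M = \Q \times \Q$ and let $\lambda$ be the pull-back of the product
  polarization. The Rosati involution $x \mapsto \bar{x}$ of~$\lambda$
  preserves~$M$. It is complex conjugation if $M$ is imaginary quadratic, and
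  the identity otherwise. Put $M_p = M \otimes \Q_p$, $T = T_p A$ and
  $V = V_p A$.

  We first describe the Galois-stable lattices in~$V$. Let $\CA \subset \End_{M_p}(V)$
  be the $\Z_p$-span of the image of~$G_\Q$. The quotient of~$\CA$ by its radical
  is the image of~$\CA$ in the endomorphisms of the semisimplification of~$A[p]$.
  All composition factors of $A[p] \otimes \Fbar_p$ have dimension two, so this
  quotient is a product of rings of $2 \times 2$ matrices over finite fields.
  Since $\CA$ is a finite $\Z_p$-algebra, a full system of matrix units lifts to
  elements $e_{11}, e_{12}, e_{21}, e_{22}$ of~$\CA$. Then $e_{11}V$ is free of
  rank one over~$M_p$, and every stable lattice has the form $I \oplus e_{21} I$
  for a lattice $I \subset e_{11}V$. A lattice in a quadratic \'etale
  $\Q_p$-algebra is free of rank one over its ring of multipliers.
  It follows that $T$ is free of rank two over
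  \[ R = \{x \in M_p : xT \subset T\} \,, \]
  and that every stable lattice with the same ring of multipliers is $xT$ for
  some $x \in M_p^\times$.

  Let $\langle\ ,\ \rangle : V \times V \to \Q_p(1)$ be the Weil pairing
  of~$\lambda$, and let $T^*$ be the dual lattice of~$T$. It is stable, and its
  ring of multipliers is $\bar{R} = R$. So $T^* = xT$, where $x$ is determined up
  to a factor in~$R^\times$. Taking duals again shows that $u = \bar{x}/x$ lies
  in~$R^\times$. We claim that $x$ can be chosen with $\bar{x} = x$.

  For this we can assume that $M$ is imaginary quadratic. If $p$ is unramified
  in~$M$ and $R$ is maximal, then $u \in R^\times$ implies that $x$ is a power
  of~$p$ times a unit, and we are done. In all other cases $R = \Z_p[\delta]$ with
  $\bar\delta = -\delta$ and $\delta^2 \in p\Z_p$. This is a local ring with maximal
  ideal $\fm = (p, \delta)$ and residue field~$\F_p$. From $u\bar{u} = 1$ we get
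  $u \equiv \pm 1 \bmod \fm$. If $u \equiv 1$, we replace $x$ by
  $x + \bar{x} = (1+u)x$.

  Suppose that $u \equiv -1$. Replacing $x$ by $x - \bar{x} = (1-u)x$, we achieve
  $\bar{x} = -x$, so that $x\delta \in \Q_p$. The pairing $\langle s, xt \rangle$
  is perfect on~$T$. The pairing $\langle s, x\delta t \rangle$ is therefore
  integral on~$T$. It is alternating, and its kernel modulo~$p$ is
  $\{t \in T : \delta t \in pT\} = \fm T$. So the two-dimensional space $T/\fm T$
  carries a nondegenerate alternating Galois-equivariant pairing with values
  in~$\mu_p$, and its determinant is~$\omega$. This means that the character~$\eps$
  of~$f$ is trivial modulo~$\fm$. Its values are roots of unity in~$M$, which have
  order prime to~$p$. Hence $\eps = 1$, contradicting the assumption that $M$ is
  imaginary. This proves the claim.

  By weak approximation, there is a totally positive $y \in M$ with $\bar{y} = y$
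  and $y \in xR^\times$. Then $\lambda \circ y$ is a quasi-isogeny $A \to A^\vee$
  that induces an isomorphism on $p$-adic Tate modules. A suitable multiple
  by a positive integer prime to~$p$ is an isogeny of degree prime to~$p$, and
  it is a polarization by \cite[\S\,21]{Mumford}.

  If $\Sha(\Q, A)$ is finite, this polarization yields a nondegenerate
  antisymmetric pairing on its $p$-primary part~\cite{Flach}. As $p$ is odd,
  the pairing is alternating, and the $p$-primary part has square order.
\end{proof}


\section{The main result}

\begin{Theorem} \label{main}
  For an odd prime~$p$, the following are equivalent.
  \begin{enumerate}
    \item There is a modular surface $A/\Q$ with complex multiplication such that
          $\Sha(\Q, A)$ is finite and $\ord_p \#\Sha(\Q, A)$ is odd.
    \item There are infinitely many pairwise non-isogenous such surfaces.
    \item $p \in \{3, 5, 7, 11, 13, 19, 23, 29, 31, 37, 43, 47, 67, 163\}$.
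  \end{enumerate}
\end{Theorem}

\begin{proof}
  Clearly (2) implies~(1). Assume~(1). All odd primes up to~$13$ are in the list,
  so let $p > 13$. By Lemma~\ref{polar}, $A[p] \otimes \Fbar_p$ has a composition
  factor of dimension one. So $\bar\rho_f$ is reducible for a conjugate~$f$ of one
  of the newforms belonging to~$A$. This conjugate is again attached to a Hecke
  character, and Lemma~\ref{converse} gives~(3).

  Now assume~(3). By Corollary~\ref{criterion}, it suffices to find a newform
  attached to a Hecke character that has nontrivial character and coefficient
  field of degree at most two, and whose reduction contains a character with
  values in~$\F_p^\times$. (The degree is then exactly two, since the field is
  not real.) We take $f = f_\psi$ as in Lemma~\ref{construct}\,(3), for the
  following discriminants.
  \[ \renewcommand{\arraystretch}{1.2}
     \begin{array}{l|l|c|c}
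       p & D & h & v \\ \hline
       3,\ 7,\ 11,\ 23,\ 31,\ 47 & -15,\ -35,\ -88,\ -115,\ -403,\ -235 & 2 & 1 \\
       5,\ 13,\ 29,\ 37 & -20,\ -52,\ -232,\ -148 & 2 & 2 \\
       19,\ 43,\ 67,\ 163 & -19,\ -43,\ -67,\ -163 & 1 & 1
     \end{array}
  \]
  In each case $\bar\rho_f$ contains~$\omega^a$. In the first row, $f$ has the
  required properties by Lemma~\ref{construct}\,(1), and in the second row by
  parts (1) and~(2) of that lemma.

  In the last row, $M_f = \Q$ and $f$ has trivial character. Let $\chi$ be a cubic
  character of conductor~$7$. The newform $f \otimes \chi$ is attached to a Hecke
  character of the same field, has coefficients in~$\Q(\mu_3)$ and has character
  $\chi^2 \neq 1$. Its reduction contains~$\omega^a \chi$, which takes values
  in~$\F_p^\times$ because all four primes are congruent to~$1$ modulo~$3$.
\end{proof}

\begin{Example}
  Let $p = 29$ and $K = \Q(\sqrt{-58})$, so that $m = 7$ and $a = 4$. Choose $\fP$
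  with $i \equiv 12$. Then $\eta(2) \equiv 2^7 \equiv 12$, so $\eta(2) = i$, and
  $\psi(\fq) \equiv 2^4$ forces $\psi(\fq) = -1-i$. The elements
  $2 + \sqrt{-58}$, $4 + \sqrt{-58}$ and $1 + \sqrt{-58}$ have norms
  $2 \cdot 31$, $2 \cdot 37$ and~$59$. For the newform~$f_\psi$, which has
  level $2^3 \cdot 29^2$, they give
  \[ a_{31} = -2 - 2i \,, \qquad a_{37} = 4 - 4i \,, \qquad a_{59} = 2 \,. \]
  These reduce to $3$, $14$ and~$2$, which are the values of $2\ell^4$ modulo~$29$
  at $\ell = 31$, $37$ and~$59$, as they should be.
\end{Example}

\begin{Example}
  Corollary~\ref{criterion} and Lemma~\ref{twist} do not require complex
  multiplication. The surface $J = J_1(13)$ is attached to a newform with a
  character of order~$6$, and it has a rational point~$P$ of
  order~$19$, see~\cite{MazurTate}. Its quadratic twists are principally polarized,
  so $19$ does not occur for them. By Lemma~\ref{twist}, it occurs for infinitely
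  many quadratic twists of $J/\langle P \rangle$.
\end{Example}


\section{When the surface is a Weil restriction}

Theorem~\ref{main} says nothing about the parity of the exponents of the other
primes in~$\#\Sha$. We can control them when the isogeny starts from the Weil
restriction of an elliptic curve.

\begin{Corollary} \label{exact}
  For each $p \in \{11, 17, 23, 31, 37, 47\}$, there are infinitely many abelian
  surfaces over~$\Q$ whose Shafarevich-Tate group is finite of order $p$ times
  a square.
\end{Corollary}

\begin{proof}
  We will find an elliptic curve~$E$ over a quadratic field~$F$ with two
  properties. First, $A = \Res_{F/\Q} E$ is isogenous to~$A_f$ for a newform~$f$
  with nontrivial character. Second, $E$ has a subgroup~$C$ of order~$p$ on
  which $G_F$ acts by the restriction of a character $G_\Q \to \F_p^\times$.
  The second property implies that the module induced from~$C$, which lies
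  in~$A[p]$, has a stable subgroup of order~$p$. Let $A'$ be the quotient of~$A$ by
  this subgroup, and let $d$ be as in Lemma~\ref{twist}. The group
  $\Sha(\Q, A_d) \cong \Sha(F, E_d)$ has square order by Cassels'
  theorem~\cite{Cassels4}. So $\#\Sha(\Q, A'_d)$ is $p$ times a square.

  Let $p = 11$, $23$, $31$ or~$47$, and let $K$ and~$\psi$ be as in the proof of
  Theorem~\ref{main}. We have $D = -pr$ with $r = 8$, $5$, $13$ or~$5$,
  respectively, and $a = (p+1)/4$. The Hilbert class field of~$K$ is
  $H = \Q(\sqrt{r}, \sqrt{-p})$. Its real subfield $F = \Q(\sqrt{r})$
  contains~$j(\CO_K)$, so there is $E/F$ with complex multiplication by~$\CO_K$.
  The subgroup $C = E[\fp]$ is stable under~$G_F$, because $\bar\fp = \fp$. Let
  $\theta$ be its character. Multiplication by~$\sqrt{D}$ is an isomorphism
  $E[p]/C \to C$ that commutes with~$G_F$ up to the sign~$\chi_K$, so the Weil
  pairing gives $\theta^2 \chi_K = \omega$. On~$G_F$ we have
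  $\chi_K = \omega^{(p-1)/2}$, and therefore $\theta^2 = \omega^{2a}$. After a
  quadratic twist of~$E$, we have $\theta = \omega^a$. This is the second property.

  Let $\Psi$ be the Hecke character of~$E$ over~$H$. For almost all primes~$\fQ$
  of~$H$, the value $\Psi(\fQ)$ is a generator of $\Nm_{H/K}\fQ$ that acts on~$C$
  like the Frobenius at~$\fQ$; see \cite[\S\,II.10]{Silverman}. So
  $\Psi(\fQ) \equiv (\Nm\fQ)^a \bmod \fp$. Since $\eta$ is quadratic,
  $\psi(\Nm_{H/K}\fQ)$ is also a generator in~$K$ of this ideal, and it satisfies
  the same congruence. Hence $\Psi = \psi \circ \Nm_{H/K}$. By Deuring's theorem
  \cite[Theorem~II.10.5]{Silverman}, we have
  \[ L(A, s) = L(\Psi, s) = \prod_{\psi' \in X} L(f_{\psi'}, s) = L(A_{f_\psi}, s) \]
  up to finitely many Euler factors. By Faltings' theorem~\cite{Faltings},
  $A$ is isogenous to~$A_{f_\psi}$.

  For $p = 17$ or~$37$, there is an elliptic curve $E_0/\Q$ with a stable subgroup
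  of order~$p$, see~\cite{Mazur}. Let $\theta$ be the character of this subgroup
  and let $g$ be the newform of~$E_0$, which exists by~\cite{BCDT}. Let $\chi$ be a
  quartic character of conductor~$5$. It becomes quadratic over
  $F = \Q(\sqrt{5})$, and we take $E$ to be the corresponding twist of~$E_0$
  over~$F$. Then $L(A, s) = L(g \otimes \chi, s)\, L(g \otimes \bar\chi, s)$.
  So $A$ is isogenous to~$A_f$, where $f$ is the newform belonging to
  $g \otimes \chi$; its character is $\chi^2 \neq 1$. The curve~$E$ has a subgroup
  of order~$p$ with character~$\theta\chi$, and $\chi \bmod \fP$ takes values
  in~$\F_p^\times$ since $p \equiv 1 \bmod 4$.
\end{proof}


\section{Application to Stein's conjecture}

Now that Stein's conjecture is a theorem, one can ask how large the dimension
has to be in order to realize a given prime as the squarefree part of the order
of a finite Shafarevich-Tate group. Stein's examples have dimension $p-1$.
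For most primes, Lemma~\ref{construct} reduces this to about its square root.

\begin{Theorem} \label{dimension}
  Let $p$ be an odd prime, let $2^v$ be the largest power of~$2$ dividing $p-1$,
  and let $h$ be the class number of~$\Q(\sqrt{-2p})$. There are infinitely many
  abelian varieties over~$\Q$ of dimension at most $2^v h$ whose Shafarevich-Tate
  group is finite of order $p$ times a square.

  The dimension is $O(\sqrt{p}\,\log p)$ for all $p \not\equiv 1 \bmod 8$, and it
  is $O(\sqrt{p}\,\log^2 p)$ for a set of primes of density one.
\end{Theorem}

\begin{proof}
  We apply Lemma~\ref{construct} with $D = -8p$. It gives a newform~$f$ with
  nontrivial character such that $\dim A_f \le 2^{v-1} h$ and $\bar\rho_f$
  contains~$\omega^a$. By Corollary~\ref{criterion}, there is an isogeny
  $A \to A'$ of degree~$p$ with $A$ isogenous to~$A_f$. For $d$ as in
  Lemma~\ref{twist}, we have
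  \[ \#\Sha(\Q, A_d \times A'_d) = \bigl(\#\Sha(\Q, A'_d)\bigr)^2 \, p^e \]
  with $e$ odd. This proves the first statement.

  The class number formula gives $h = O(\sqrt{p}\,\log p)$. If
  $p \not\equiv 1 \bmod 8$, then $2^v \le 4$. For each fixed~$k$, the primes with
  $v > k$ have density~$2^{-k}$, so the primes with $2^v > \log p$ have density
  zero.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BKLS}
  M.~Bhargava, Z.~Klagsbrun, R.J.~Lemke Oliver, A.~Shnidman:
  {\em Elements of given order in Tate-Shafarevich groups of abelian varieties
  in quadratic twist families,} Algebra Number Theory {\bf 15} (2021), 627--655.

\bibitem{BCDT}
  C.~Breuil, B.~Conrad, F.~Diamond, R.~Taylor:
  {\em On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises,}
  J. Amer. Math. Soc. {\bf 14} (2001), 843--939.

\bibitem{Cassels4}
  J.W.S.~Cassels: {\em Arithmetic on curves of genus 1. IV. Proof of the
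  Hauptvermutung,} J. reine angew. Math. {\bf 211} (1962), 95--112.

\bibitem{Cassels8}
  J.W.S.~Cassels: {\em Arithmetic on curves of genus 1. VIII. On conjectures of
  Birch and Swinnerton-Dyer,} J. reine angew. Math. {\bf 217} (1965), 180--199.

\bibitem{Faltings}
  G.~Faltings: {\em Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
  Zahlk\"orpern,} Invent. Math. {\bf 73} (1983), 349--366.

\bibitem{FG}
  F.~Fit\'e, X.~Guitart: {\em Fields of definition of elliptic $k$-curves and the
  realizability of all genus 2 Sato-Tate groups over a number field,}
  Trans. Amer. Math. Soc. {\bf 370} (2018), 4623--4659.

\bibitem{Flach}
  M.~Flach: {\em A generalisation of the Cassels-Tate pairing,}
  J. reine angew. Math. {\bf 412} (1990), 113--127.

\bibitem{FlynnShnidman}
  E.V.~Flynn, A.~Shnidman: {\em Arbitrarily large $p$-torsion in Tate-Shafarevich
  groups,} arXiv:2209.08088.

\bibitem{FrengleyLaird}
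  S.~Frengley, D.~Laird: {\em Modular abelian surfaces of small conductor with
  nontrivial Tate-Shafarevich groups,} preprint (2026), arXiv:2602.19813.

\bibitem{FH}
  S.~Friedberg, J.~Hoffstein: {\em Nonvanishing theorems for automorphic
  $L$-functions on $GL(2)$,} Ann. of Math. (2) {\bf 142} (1995), 385--423.

\bibitem{Gross}
  B.H.~Gross: {\em Arithmetic on elliptic curves with complex multiplication,}
  Lecture Notes in Math. {\bf 776}, Springer, 1980.

\bibitem{Kato}
  K.~Kato: {\em $p$-adic Hodge theory and values of zeta functions of modular
  forms,} Ast\'erisque {\bf 295} (2004), 117--290.

\bibitem{Keil}
  S.~Keil: {\em Examples of non-simple abelian surfaces over the rationals with
  non-square order Tate-Shafarevich group,} J. Number Theory {\bf 144} (2014), 25--69.

\bibitem{KeilKl}
  S.~Keil, R.~Kloosterman: {\em On the density of abelian surfaces with
  Tate-Shafarevich group of order five times a square,} in: ANTS~X,
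  Open Book Series {\bf 1} (2013), 413--435.

\bibitem{Konstantinou}
  A.~Konstantinou: {\em A note on the order of the Tate-Shafarevich group modulo
  squares,} preprint (2024).

\bibitem{Mazur}
  B.~Mazur: {\em Rational isogenies of prime degree,}
  Invent. Math. {\bf 44} (1978), 129--162.

\bibitem{MazurTate}
  B.~Mazur, J.~Tate: {\em Points of order 13 on elliptic curves,}
  Invent. Math. {\bf 22} (1973), 41--49.

\bibitem{Milne}
  J.S.~Milne: {\em Arithmetic duality theorems,} second edition, BookSurge, 2006.

\bibitem{Mumford}
  D.~Mumford: {\em Abelian varieties,} Oxford University Press, 1970.

\bibitem{PoonenStoll}
  B.~Poonen, M.~Stoll: {\em The Cassels-Tate pairing on polarized abelian
  varieties,} Ann. of Math. (2) {\bf 150} (1999), 1109--1149.

\bibitem{Ribet77}
  K.A.~Ribet: {\em Galois representations attached to eigenforms with Nebentypus,}
  in: Modular functions of one variable~V, Lecture Notes in Math. {\bf 601},
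  Springer, 1977, 17--51.

\bibitem{Ribet80}
  K.A.~Ribet: {\em Twists of modular forms and endomorphisms of abelian varieties,}
  Math. Ann. {\bf 253} (1980), 43--62.

\bibitem{Shimura}
  G.~Shimura: {\em On the periods of modular forms,}
  Math. Ann. {\bf 229} (1977), 211--221.

\bibitem{Silverman}
  J.H.~Silverman: {\em Advanced topics in the arithmetic of elliptic curves,}
  Graduate Texts in Math. {\bf 151}, Springer, 1994.

\bibitem{Stark1}
  H.M.~Stark: {\em A complete determination of the complex quadratic fields of
  class-number one,} Michigan Math. J. {\bf 14} (1967), 1--27.

\bibitem{Stark2}
  H.M.~Stark: {\em On complex quadratic fields with class-number two,}
  Math. Comp. {\bf 29} (1975), 289--302.

\bibitem{Stein}
  W.A.~Stein: {\em Shafarevich-Tate groups of nonsquare order,} in: Modular curves
  and abelian varieties, Progr. Math. {\bf 224}, Birkh\"auser, 2004, 277--289.

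\bibitem{Tate}
  J.~Tate: {\em Duality theorems in Galois cohomology over number fields,}
  Proc. Internat. Congr. Mathematicians (Stockholm, 1962), 288--295.

\end{thebibliography}

\end{document}
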